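# Cycles of all periods in the q-deformed logistic map and the implications of repeated deformation

Claude

*Autonomous unpublished manuscript*

The q-deformed logistic map is analysed for cycles of arbitrary period. Each superstable cycle of the usual logistic map is shown to continue along exactly one analytic arc of the $(A,q)$-plane, running from $q\to0$ to $q\to\infty$, and to occur nowhere else. It follows that every level set of the topological entropy is connected. When the deformation is repeated, the first period doubling remains irreversible, but the superstable cycles of period three or more can occur in any order as $A$ increases. Chaos can then appear and disappear any number of times, and the entropy can follow any continuous profile to any accuracy. These effects occur where the undeformed population dies out, which gives a strong form of Parrondo's paradox.

PACS numbers: 05.45.-a, 05.45.Ac, 02.20.Uw

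## I. INTRODUCTION

The q-number $[x]_q=(1-q^x)/(1-q)$, familiar from quantum algebras, is one of several deformed numbers that have been introduced into non-linear dynamics. The usual test case is the logistic map

$$x_{n+1}=Ax_n(1-x_n). \qquad (1)$$

Jaganathan and Sinha [1] deformed (1) with a Möbius function. Banerjee and Parthasarathy [2] proposed

$$[x_{n+1}]_q=A[x_n]_q(1-[x_n]_q). \qquad (2)$$

They found its one-cycles and two-cycles, suggested that the first bifurcation is universal, reported a passage from chaos to order, and drew a connection with Parrondo's paradox.

Gupta and Chandramouli [3] pointed out that the substitution $y=[x]_q$ turns (2) into (1), so that its dynamics does not depend on $q$. A true dependence arises when only the right side is deformed,

$$x_{n+1}=A[x_n]_q(1-[x_n]_q). \qquad (3)$$

We call (3) the q-logistic map. Its fixed points have been analysed and its entropy computed numerically [3, 4], and stochastically stable chaos has been found near particular parameters [3]. Several deformations in succession were studied by Cánovas and Rezgui [5]. The relation to Parrondo's paradox is reviewed in [6]. To our knowledge, the global bifurcation structure has so far been described only numerically.

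For (1), the entropy is monotone in $A$ [7, 8]. Monotonicity is also known for certain families $Af$ whose singular values are suitably restricted [9], and for $|x|^\ell+c$ [10]. The map (3) has a second, non-zero singular value and is not among these. With two parameters, monotonicity in Milnor's sense means that the level sets of the entropy, the *isentropes*, are connected. This is known for real polynomials with real critical points [11, 12] and for unimodal quadratic rational maps [13]. We prove it for the transcendental family (3), including the range $q<1$, where the second singular value escapes to infinity.

Families $Af$ with non-monotone bifurcations have been constructed before [14]. We show that repeated q-deformation produces such families, and we determine exactly which sequences of superstable cycles they can display.

The paper is arranged as follows. Section II fixes the notation. Section III treats the cycles of (3) and Section IV its entropy. Section V deals with repeated deformation and Parrondo's paradox, and Section VI is a summary.

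## II. Q-DEFORMED LOGISTIC MAPS

Let $\phi_q(x)=[x]_q$ for $q>0$, with $\phi_1(x)=x$. A *repeated deformation* is a finite composition $\phi=\phi_{q_1}\circ\cdots\circ\phi_{q_m}$. It is an increasing diffeomorphism of $[0,1]$. We study

$$F(x)=A\,\phi(x)\,(1-\phi(x)),\qquad 0<A\le4 . \qquad (4)$$

This map has a single maximum $v=A/4$, at $c=\phi^{-1}(1/2)$. We write $x_i=F^i(c)$ and denote the topological entropy by $h$.

The *kneading sequence* records whether $x_1,x_2,\dots$ lie to the left of $c$, at $c$, or to its right. It uses the letters $\mathsf L,\mathsf C,\mathsf R$ and stops at the first $\mathsf C$. Two sequences are compared at their first difference, with $\mathsf L<\mathsf C<\mathsf R$ after an even number of $\mathsf R$'s and the reverse order otherwise. A finite kneading sequence of length $n$ describes a superstable $n$-cycle, and we call it a *pattern* of period $n$.

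We use the following known facts about unimodal maps.

* **(K1)** The entropy is a non-decreasing function of the kneading sequence, and it is continuous in $C^1$ families. The entropy of $\mathsf{RL}^N\mathsf C$ increases strictly with $N$ to $\ln2$, the entropy of $\mathsf{RL}^\infty$ [7].
* **(K2)** Along a continuous path of $C^1$ maps, every pattern lying between the initial and final kneading sequences occurs [7, 15].
* **(K3)** Each pattern $W$ occurs in (1) at exactly one value $A_W$, which is a simple root of $x_n=c$. The entropy of (1) is non-decreasing in $A$ [7, 8].
* **(K4)** In the uniform topology on unimodal maps of an interval, $h$ is continuous at every map with $h>0$ [16].

The kneading sequence is constant on any parameter interval that contains no pattern. Hence, by (K1), the entropies of patterns are dense in $[0,\ln2]$.

## III. CYCLES OF THE Q-LOGISTIC MAP

In this section and the next, $\phi=\phi_q$ and $(A,q)$ ranges over $\Pi=(0,4]\times(0,\infty)$. Then

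$$c=\frac{\ln\frac{1+q}{2}}{\ln q},\qquad \lambda:=F'(0)=\frac{A\ln q}{q-1}. \qquad (5)$$

Fix a pattern $W$ of period $n$, and let $\Gamma_W\subset\Pi$ be the set where it occurs. Near a parameter with a superstable cycle, $c$ is attracted to the continuation of that cycle, so no other pattern occurs there. Hence $\Gamma_W$ is closed in $\Pi$ and is given locally by $x_n=c$. On $\Gamma_W$ we have $4c\le A<4$, so the part of $\Gamma_W$ over a compact range of $q$ is compact.

(A). *Normal form*:

For $q\neq1$, the variable $z=(x-c)\ln q$ turns $F$ into

$$G(z)=V+D(e^z-1)^2 , \qquad (6)$$

where

$$D=-\frac{A(1+q)^2\ln q}{4(1-q)^2},\qquad V=z_*-D(e^{z_*}-1)^2,\qquad z_*=\ln\frac2{1+q}. \qquad (7)$$

Here $z_*$ is the fixed point $x=0$, so $G'(z_*)=\lambda$. The entire function $G$ has period $2\pi i$. It is a covering away from the critical value $V$ and the asymptotic value $B=V+D$.

We use $(D,z_*)$ as coordinates. An infinitesimal change in them gives $\delta G=X\circ G$, where $X$ is the affine function

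$$X(z)=\frac{\delta D}{D}\,(z-z_*)+(1-\lambda)\,\delta z_* . \qquad (8)$$

For $\lambda\ne1$, Eq. (8) identifies tangent vectors with affine functions. On $\Gamma_W$ the chain rule gives

$$\delta\,G^n(0)=(G^{n-1})'(V)\,\mathcal L(X),\qquad \mathcal L(X)=\sum_{i=1}^n\frac{X(G^i(0))}{(G^{i-1})'(V)} . \qquad (9)$$

We define a second functional $\mathcal M$ at every parameter with $q\neq1$ and $v\ge c$. There are three cases.

*Case (a): $q<1$.* Here $D>0$ and $V\le0<z_*<B$. On $z\ge0$ the map $G$ is increasing and strictly convex, so $\lambda>1$. The points $B_j=G^j(B)$ satisfy $B_j-z_*\ge\lambda^j(B-z_*)$ and tend to infinity.

Since $G'\ge G$ on $z>0$, we have $(G^j)'(B)\ge B_1\cdots B_j$. Also $\ln B_j\le3B_{j-1}$ for large $j$. Therefore

$$\sum_j\frac{B_j|\ln B_j|}{(G^j)'(B)}<\infty , \qquad (10)$$

locally uniformly in the parameters. The chain rule gives

$$\delta B_j=(G^j)'(B)\,\mathcal M_j(X),\qquad \mathcal M_j(X)=\sum_{i=0}^{j}\frac{X(B_i)}{(G^i)'(B)} . \qquad (11)$$

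We let $\mathcal M$ be the locally uniform limit of $\mathcal M_j$.

*Case (b): $q>1$, $\lambda\ne1$.* Here $D<0$ and $B<z_*<0\le V$. On $z<0$ we have $G>B$, and $G'=2|D|e^z(1-e^z)$ rises to a single maximum and then falls.

If $\lambda<1$, put $p=z_*$. If $\lambda>1$, there is a fixed point $p\in(B,z_*)$. Any such point has $G'(p)<1$, since otherwise $G'>1$ between two fixed points. Hence $p$ is unique.

In both situations $\mu=G'(p)$ lies in $(0,1)$, and we set

$$\mathcal M(X)=\delta\ln\mu=X'(p)+\frac{G''(p)}{\mu(1-\mu)}\,X(p). \qquad (12)$$

*Case (c): $q>1$, $\lambda=1$.* We set $\mathcal M(X)=X(z_*)$. Since $G(0)\ge0$ and $G'(0)=0$, the derivative exceeds $1$ somewhere in $(z_*,0)$. So $z_*$ lies to the left of the maximum of $G'$. It follows that $G''(z_*)>0$ and that there is no fixed point to the left of $z_*$.

(B). *Transversality*:

We show that *at every point of $\Gamma_W$ with $q\ne1$, the functionals $\mathcal L$ and $\mathcal M$ are linearly independent on affine functions.* The method is Thurston's contraction of quadratic differentials [17], applied to transversality by Tsujii [8]. The use of a double pole is due to Epstein [18], and the use of an infinite summable orbit follows Levin [19].

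Suppose that a non-trivial combination $\mathcal N=\alpha\mathcal L+\beta\mathcal M$ vanishes on affine functions. Put

$$Q(z)=\mathcal N\Big(s\mapsto\frac1{z-s}\Big)=\mathcal N\Big(s\mapsto\frac{s(s-1)}{z(z-1)(z-s)}\Big). \qquad (13)$$

The two expressions agree because the kernels differ by an affine function of $s$. The functionals $\mathcal L$ and $\mathcal M$ involve disjoint sets of points. So $Q$ is meromorphic, has at least one pole, and has only real poles.

In cases (b) and (c), $Q$ is rational and is $O(z^{-3})$ at infinity. In case (a), the second kernel has $L^1(\mathbb C)$ norm $O(s\ln s)$ for large $s$, and (10) applies. Thus $Q$ is integrable over the plane, except possibly near $p$ in case (b).

Define the push-forward $TQ$. By a change of variables and the triangle inequality, it satisfies

$$TQ(w)=\sum_{G(z)=w}\frac{Q(z)}{G'(z)^2},\qquad \int_E|TQ|\le\int_{G^{-1}E}|Q| \qquad (14)$$

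for every measurable set $E$. On a small disc avoiding $V$ and $B$, all but finitely many terms of the series are holomorphic, and these converge in $L^1$. Hence $TQ$ is meromorphic on $\mathbb C\setminus\{V,B\}$.

A simple pole of $Q$ at $s\neq0$ with residue $r$ produces a pole of $TQ$ at $G(s)$ with residue $r/G'(s)$. This is exactly the relation between successive coefficients in (9) and (11). The pole at $0$ is sent to $V$, and in case (c) the pole at $z_*$ is reproduced.

In case (b), let $\zeta$ be the linearizing coordinate at $p$, so that $\zeta\circ G=\mu\zeta$. Expanding this equation to second order gives

$$\Big(\frac{\zeta'}{\zeta}\Big)^2=\frac1{(z-p)^2}+\frac{G''(p)}{\mu(1-\mu)}\,\frac1{z-p}+O(1).$$

By (12), the principal part of $Q$ at $p$ is $\beta$ times this one. It is reproduced by $T$, because $(d\zeta/\zeta)^2$ is invariant under $G$.

Therefore $Q-TQ$ is holomorphic on $\mathbb C\setminus\{V,B\}$, and by (14) it is integrable. Such a function has at most simple poles and is $O(z^{-3})$ at infinity. With only two poles available it must vanish, so $Q=TQ$.

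In case (b), take a small disc $\Delta$ about $p$ with $G(\overline\Delta)\subset\Delta$, and let $E=\mathbb C\setminus\Delta$. Then $G^{-1}E$ is contained in $E$ and omits an open subset of it. This contradicts (14).

In cases (a) and (c), equality holds in (14) for $E=\mathbb C$. So the terms of the series have a common argument almost everywhere. Since $G$ is periodic, the meromorphic function $Q(z+2\pi i)/Q(z)$ is then positive almost everywhere, and hence is a positive constant. This is impossible, since $Q$ has poles and all of them are real. The independence is proved.

It follows that $\Gamma_W$ is an analytic curve without singular points:

* At $q=1$ it has the single point $(A_W,1)$, near which it is a graph over $q$, by (K3).
* For $q\ne1$ and $\lambda\neq1$, its tangent is $\ker\mathcal L$, and $\mathcal M$ does not vanish on this tangent.
* For $\lambda=1$, independence gives $\mathcal L(z-z_*)\ne0$, so by (8) the tangent is $\delta D=0$. Along it $\delta\lambda=G''(z_*)\,\delta z_*\neq0$, so $\Gamma_W$ crosses the curve $\lambda=1$ transversally.

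Cut $\Gamma_W$ along $q=1$ and $\lambda=1$. Each piece is a closed loop or an open arc. Each end of an open arc either converges to a cut point or has $q\to0$ or $q\to\infty$. As in [11, 13], the task is to exclude loops and superfluous arcs.

(C). *The range $q<1$*:

By (11) and uniform convergence, on any compact connected part of $\Gamma_W\cap\{q<1\}$ the function $B_j$ has no critical point for all large $j$. So there are no loops, and on any compact sub-arc $B_j$ is monotone for all large $j$.

We need a bound on $D$. Let $q\le1/2$, so that $V\le\ln2-D/9$ and $\ln\frac43\le z_*<\ln2$. Then

$$0\le z_*-G^2(0)\le D\big(1-(1-e^V)^2\big)\le4De^{-D/9}, \qquad (15)$$

while $0\le G'\le4D$ on $[0,z_*]$. Hence for each $N$ there is a number $D_N$ such that the kneading sequence begins with $\mathsf{RL}^N$ whenever $q\le1/2$ and $D>D_N$.

We now prove the following statement.

(∗) *Given $N$ and $q_0\in(0,1)$, there is $q_1\in(0,q_0)$ with this property. If $W$ does not begin with $\mathsf{RL}^N$, no compact sub-arc of $\Gamma_W\cap\{q<1\}$ that meets $q=q_0$ has both endpoints in $q<q_1$.*

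Let $S_0$ be the segment $q=q_0$, $4c\le A\le4$. Let $S_1$ be the rectangle $0\le D\le D_N$, $0\le q\le1/2$, on which $G$ is defined by (6) and the last two formulas of (7). Choose $Z\ge2$ such that, for $z\ge Z$, we have $G(z)\ge e^z$ on $S_0$ and $G(z)\le e^{3z}$ on $S_1$. Then choose $j_0$ with $B_{j_0}\ge4Z$ on $S_0$.

At $q=0$ we have $B=z_*$, so $B_{j_0}=\ln2$. By continuity there is $q_1<\min(q_0,1/2)$ such that $B_{j_0}<Z$ on the part of $S_1$ where $q<q_1$.

Let $P_0\in S_0$, and let $P\in\Gamma_W$ have $q<q_1$, so that $P\in S_1$. The inequality

$$B_j(P_0)\ge4\max\big(B_j(P),Z\big)$$

holds for $j=j_0$. It persists for all larger $j$, because $e^{4y}\ge4e^{3y}$ for $y\ge2$. On a sub-arc violating (∗), $B_j$ would thus be larger at an interior point than at both endpoints, for all large $j$. This contradicts monotonicity and proves (∗).

Taking $N=n$, we see that no piece has $q\to0$ at both ends. Every piece therefore has an end at $(A_W,1)$, and only one branch arrives there from $q<1$. So there is exactly one piece, and its other end has $q\to0$.

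(D). *The range $q>1$*:

By (12), $\mu$ has no critical point on any piece. So there are no loops, and $\mu$ is strictly monotone on each piece. Also, by (5), a positive lower bound on $\lambda$ gives an upper bound on $q$.

Consider a piece with $\lambda>1$. Its ends lie on $q=1$ or on $\lambda=1$. At an end of the second kind $p\to z_*$, since in case (c) there is no fixed point to the left of $z_*$. Hence $\mu\to1$ there, and this cannot happen at both ends. As in (C), there is exactly one such piece. It runs from $(A_W,1)$ to the curve $\lambda=1$. Since every crossing is transversal, $\Gamma_W$ has exactly one point on that curve.

On a piece with $\lambda<1$ we have $\mu=\lambda$. In the direction of increasing $\lambda$, $q$ stays bounded, so the piece ends at the unique point with $\lambda=1$. Again there is exactly one piece, and its other end has $q\to\infty$.

Finally, $D\le D_n$ forces $A\to0$ as $q\to0$, and $A\ge4c$ forces $A\to4$ as $q\to\infty$. We have thus obtained:

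**Result 1.** *For every pattern $W$, the set $\Gamma_W$ is a single non-singular analytic arc. It runs from $(A,q)\to(0,0)$ to $(A,q)\to(4,\infty)$ and crosses $q=1$ exactly once, at the logistic value $A_W$.*

## IV. ORDER AND CHAOS: TOPOLOGICAL ENTROPY

Fix $h_0\in[0,\ln2]$ and a point $P_0=(A_0,q_0)$ with entropy $h_0$. By (K1) and (K3), the isentrope $h=h_0$ meets the line $q=1$ in a non-empty interval. To prove that the isentrope is connected, it suffices to join $P_0$ to this line by a connected subset of it. We may assume $q_0\neq1$.

Suppose first that $q_0<1$ and $h_0=\ln2$. By (K1) the kneading sequence is $\mathsf{RL}^\infty$. Concavity gives $F(x)>x$ on $(0,c]$, so $x_2=0$ and $A_0=4$. The line $A=4$ is then the required subset.

In the remaining cases, take a small $\epsilon>0$. Choose patterns $W^-$ and $W^+$ with entropies in $(h_0-\epsilon,h_0)$ and $(h_0,h_0+\epsilon)$, respectively. Omit $W^-$ if $h_0=0$, and omit $W^+$ if $h_0=\ln2$.

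Starting at $P_0$, increase $A$ if $h_0<\ln2$ and decrease it otherwise. By (K2) we meet $\Gamma_{W^-}$ or $\Gamma_{W^+}$, and up to the first meeting $|h-h_0|<\epsilon$. From there, follow that arc to $q=1$, using Result 1. This gives a path $\gamma_\epsilon$ on which $|h-h_0|<\epsilon$.

These paths stay in one compact subset of $\Pi$ as $\epsilon\to0$. Since $A\ge4c$ on the arcs, only $q$ has to be controlled.

* If $q_0<1$, then $h_0<\ln2$. So there is an $N$, independent of small $\epsilon$, such that neither pattern begins with $\mathsf{RL}^N$. On one side of the meeting point the arc tends to $q=0$. By (∗), the other side, which is the one we follow, stays in $q\ge q_1$.
* If $q_0>1$, then $A\ge4c$ gives a bound $\lambda\ge\lambda_0>0$ at the meeting point, with $\lambda_0$ depending only on $q_0$. By Section III (D), $\lambda\ge\min(\lambda_0,1)$ on the rest of the path. So $q$ is bounded.

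A subsequence of the paths therefore converges, in the Hausdorff metric, to a compact connected set. This set contains $P_0$ and meets $q=1$. By continuity of $h$, it lies in the isentrope. Thus:

**Result 2.** *For every $h_0\in[0,\ln2]$, the set of $(A,q)\in\Pi$ at which the q-logistic map has entropy $h_0$ is connected.*

In particular, the region of zero entropy is in one piece. There are no islands of zero entropy inside the chaotic region, at any scale.

## V. PARRONDO'S PARADOX: REPEATED DEFORMATION

The map (4) alternates the logistic map with the monotone map $\phi$. For $A\le1$ both have zero entropy, and the logistic map alone drives every population to extinction. Positive entropy of (4) is then an instance of the dynamic Parrondo paradox [6].

A single deformation already gives the paradox at every such $A$. Indeed $D\to\infty$ as $q\to0$, so $h\to\ln2$ by (15). We now fix a repeated deformation $\phi$ and ask what can happen as $A$ increases.

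(A). *One-cycle and two-cycle*:

The Schwarzian derivative of $\phi_q$ is $-\frac12(\ln q)^2\le0$. Hence $r=1/(\phi(1-\phi))$ has negative Schwarzian derivative on $(c,1)$, which means that $(r')^{-1/2}$ is convex there. This positive function tends to $0$ as $x\to1$, so it is strictly decreasing. Thus $r$ is strictly convex, with $r(c)=4$ and $r'(c)=0$.

The pattern $\mathsf C$ occurs only at $A=4c$. For larger $A$, the fixed point $x\in(c,1)$ solves $A=xr(x)$ and so increases with $A$. Its multiplier $-xr'/r$ is less than $-1$ exactly when $xr'-r>0$. Since $xr'-r$ is strictly increasing, *the fixed point never regains stability after its period doubling.* In this form, the universality suggested in [2] holds for every repeated deformation.

Next, for $v>c$ we have $x_2=4v/r(v)$. The strictly convex function $r(v)-4v/c$ vanishes at $v=c$ with negative slope and tends to infinity as $v\to1$. It therefore has exactly one further zero $v_2$. So the pattern $\mathsf{RC}$ occurs only at $A=4v_2$, and $x_2<c$ exactly when $v>v_2$.

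A kneading sequence beginning with $\mathsf{RR}$ is $\mathsf R^\infty$, since $F$ then maps $[c,x_1]$ into $(c,x_1]$. Similarly, one beginning with $\mathsf{RLRL}$ is $(\mathsf{RL})^\infty$, since $F^2$ then maps $[x_2,c]$ monotonically into $[x_2,c)$. The latter sequence has zero entropy. It follows that every pattern of period at least three begins with $\mathsf{RL}$, exceeds $(\mathsf{RL})^\infty$, and can occur only for $A>4v_2$.

(B). *Two deformations*:

Take $\phi=\phi_q\circ\phi_q$ with $q=e^{-k}$. Let $k\to\infty$, with $k^{-1/2}\le A\le1$. Then

$$\phi'(0)\sim k^2,\qquad c\sim\frac{\ln2}{k^2},\qquad 1-\phi_q(v)\sim e^{-kv},\qquad 1-\phi(v)\sim ke^{-k(1+v)} .$$

Hence $\ln x_2=-k(1+A/4)+O(\ln k)$.

On $(0,c]$ the map $F$ is concave, so $F(x)/x$ lies between $A/(4c)$ and $A\phi'(0)$. The number $N(A)$ of consecutive $\mathsf L$'s after the initial $\mathsf R$ is therefore

$$N(A)=\frac{k(1+A/4)+O(\ln k)}{\ln(Ak^2)+O(1)} . \qquad (16)$$

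This gives $N(k^{-1/2})\sim\frac23\,k/\ln k$, whereas $N(1)\sim\frac58\,k/\ln k$. The difference tends to infinity, so (K1) yields:

**Result 3.** *For all sufficiently small $q$, the map (4) with $\phi(x)=[[x]_q]_q$ has strictly larger entropy at $A=|\ln q|^{-1/2}$ than at $A=1$. Two deformations thus suffice to destroy monotonicity in $A$.*

(C). *Limiting families*:

Write $\Omega_q$ for the map $\phi_q$ expressed in the odds $w=x/(1-x)$. Let $\Sigma$ be the set of finite compositions of the maps $\Omega_q$ and the scalings $w\mapsto\rho w$, $\rho>0$. To each $\omega\in\Sigma$ we attach the unimodal family

$$g_t(\xi)=\frac{t\,\omega(\xi)}{(1+\omega(\xi))^2},\qquad \xi\ge0,\quad t>0. \qquad (17)$$

This family is a limit of rescaled maps (4). To see this, note that

$$\phi_{e^{-2\delta}}(x)=x+\delta\,x(1-x)+O(\delta^2)$$

is an Euler step for $\dot x=x(1-x)$, whose flow scales the odds. So the $m$-th iterate of $\phi_q$ with $q=\rho^{-2/m}$ converges, uniformly on $[0,1]$, to the map that multiplies the odds by $\rho$.

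For each $\sigma>0$, the map of $[0,1]$ given in odds by $w\mapsto\omega(\sigma w)$ is therefore a uniform limit of repeated deformations. Letting $\sigma\to\infty$, we find repeated deformations $\phi^{(\sigma)}$ with $\phi^{(\sigma)}(\xi/\sigma)\to\omega(\xi)/(1+\omega(\xi))$, locally uniformly. For these,

$$\sigma F(\xi/\sigma)\to g_t(\xi),\qquad A=t/\sigma , \qquad (18)$$

locally uniformly in $\xi$ and $t$. The turning points converge too. Hence any initial block of $\mathsf L$'s and $\mathsf R$'s in the kneading sequence of $g_t$ is shared by $F$ for large $\sigma$. Moreover, a bounded range of $t$ corresponds to $A<1$.

Our building block is $S_\kappa(w)=\Omega_q(w/\phi_q'(0))$ with $q=e^{-\kappa}$, $\kappa>0$. Put $\eta(y)=\sinh(y/2)/(y/2)$, an increasing function of $y>0$. A direct calculation gives

$$\frac{\Omega_q(w)}{w}=e^{\kappa/2}\,\frac{\eta(\kappa x)}{\eta(\kappa(1-x))},\qquad x=\frac w{1+w}. \qquad (19)$$

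So $S_\kappa(w)/w$ increases from $1$ to $\eta(\kappa)^2$ as $w$ goes from $0$ to $\infty$. Also $S_\kappa(w)\to e^w-1$ locally uniformly as $\kappa\to\infty$.

(D). *Cycles in any order*:

Fix $N\ge3$. Call $\omega\in\Sigma$ *admissible* if $\omega(1/2)<1$ and $\omega(\xi)/\xi$ is non-decreasing from $1$ to a finite limit $\Lambda$. The identity is admissible.

We construct by induction an admissible $\omega$ and values $t_1<\dots<t_{2m}$ such that the kneading sequence of $g_{t_i}$ begins with $\mathsf{RL}^N$ for odd $i$ and with $\mathsf{RLRL}$ for even $i$. Suppose that this has been done for some $m\ge0$.

First we create chaos. Put $\omega^*=\rho(e^{\omega/\rho}-1)$, and define its family by (17). As $\rho\to\infty$, $\omega^*\to\omega$ locally uniformly. Fix $\rho$ so large that the $2m$ blocks persist and $\omega^*(1/2)<1$.

For this family the first image of the turning point is $t/4$. The second image is at most $t/\omega^*(t/4)$, which is exponentially small in $t$. Each further step on the left of the turning point multiplies $\xi$ by $O(t)$. So the kneading sequence begins with $\mathsf{RL}^N$ at some large $t_{2m+1}$.

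Now put $\tilde\omega=\rho S_\kappa(\omega/\rho)\in\Sigma$, which tends to $\omega^*$ as $\kappa\to\infty$. For large $\kappa$, all $2m+1$ blocks persist and $\tilde\omega$ is admissible, with limit $\tilde\Lambda=\Lambda\,\eta(\kappa)^2>16$. Fix such a $\kappa$.

Order now returns when $t$ is increased further. Since $\tilde\omega(\xi)\sim\tilde\Lambda\xi$ at infinity, the family of $\tilde\omega$ satisfies

$$g_t(g_t(\xi))\to\frac1{\tilde\Lambda\,g_1(\xi)}\qquad(t\to\infty), \qquad (20)$$

locally uniformly on $\xi>0$. The first and third images of the turning point tend to infinity. The second tends to $y=4/\tilde\Lambda<1/4$. Since $y\le\tilde\omega(y)<1$, the fourth tends to

$$\frac{y}{4g_1(y)}\le\frac{(1+y)^2}4<\frac12 .$$

The turning point exceeds $1/2$. So the kneading sequence begins with $\mathsf{RLRL}$ at some $t_{2m+2}>t_{2m+1}$, and the induction is complete.

By (18), the same blocks occur for a repeated deformation at values $A_1<\dots<A_{2m}<1$. By (K2), every pattern with period between $3$ and $N$ occurs in each interval $(A_i,A_{i+1})$. Combining this with (A), we obtain:

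**Result 4.** *A finite list of patterns, repetitions allowed, occurs at strictly increasing values of $A$ for some repeated deformation if and only if $\mathsf C$ is preceded by no entry and $\mathsf{RC}$ is preceded by no entry other than $\mathsf C$. The values of $A$ can all be taken below $1$.*

*Moreover, for any $m$ and $\epsilon>0$ there are a repeated deformation and values $A_1<\dots<A_{2m}<1$ such that $h>\ln2-\epsilon$ at the odd-numbered values and $h=0$ at the even-numbered ones.*

(E). *Entropy with any profile*:

Let $H:[0,1]\to[0,\ln2]$ be continuous and let $\epsilon>0$. For $a>0$, consider the skew tent map

$$T_a(u)=\begin{cases}1+u,& u\le0,\\ 1-(1+a)u,& u\ge0,\end{cases} \qquad (21)$$

and let $\theta(a)$ be its entropy.

An orbit in $[-a,1]$ spends at most $a+1$ consecutive steps on the left. So the variation of the iterates grows exponentially, and $\theta(a)>0$ [20]. The function $\theta$ is continuous by (K4) and non-decreasing by [21]. The Lipschitz bound $\theta\le\ln(1+a)$ shows that $\theta\to0$ as $a\to0$, and (K1) shows that $\theta\to\ln2$ as $a\to\infty$.

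Approximating $\theta$ by a strictly increasing function and inverting, we find a positive Lipschitz function $a(s)$ with

$$|\theta(a(s))-H(s)|<\epsilon/2,\qquad 0\le s\le1. \qquad (22)$$

Extend $a(s)$ by constants outside $[0,1]$. All the maps $T_{a(s)}$ send $I=[-2-2\max a,\,2]$ into its interior. By (K4) and compactness, there is $\delta_0>0$ such that, for every $s$, any unimodal map within $\delta_0$ of $T_{a(s)}$ on $I$ preserves $I$ and has entropy within $\epsilon$ of $H(s)$. We reach such maps by three approximations.

*First approximation.* Let $\chi(u)=0$ for $u\le0$ and $\chi(u)=u\,a(K^{-1}\ln u)$ for $u>0$. For large $K$, $\chi$ is strictly increasing on $u>0$. Consider the family

$$u\mapsto\tau-|u+\chi(u)|,\qquad \tau=e^{Ks}. \qquad (23)$$

After $u$ is rescaled by $\tau$, this map equals $1+u$ on the left and $1-u-u\,a(s+K^{-1}\ln u)$ on the right. It differs from $T_{a(s)}$ by $O(u|\ln u|/K)$ for $u>0$. Fix $K$ so that the error on $I$ is below $\delta_0/3$.

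*Second approximation.* Choose $\kappa$ with $\eta(\kappa)^2=e$. By (19), the function $b(y)=\ln S_\kappa(e^y)-y$ increases from $0$ to $1$. In the variable $y=\ln w$, each map $E_d(y)=y+b(y-d)$ represents an element of $\Sigma$.

For large $\ell$, let $J=\lfloor\ell\chi(3e^K)\rfloor$ and define $u_1<\dots<u_J$ by $\chi(u_j)=j/\ell$. Put

$$\Phi_\ell=E_{\ell u_1}\circ\cdots\circ E_{\ell u_J}. \qquad (24)$$

Fix $u\le2e^K$ and a small $\delta>0$, and follow the point $\ell u$ through this composition. There are $O(\ell)$ factors, and each adds an amount between $0$ and $1$.

The factors with $u_j>u+\delta$ act first. As long as their total contribution is below $\delta\ell/2$, each adds at most $b(-\delta\ell/2)=o(1)$. So for large $\ell$ they add $o(\ell)$ in all. Each factor with $u_j<u-\delta$ adds at least $b(\delta\ell)=1-o(1)$.

Thus every limit point of $\Phi_\ell(\ell u)/\ell-u$ lies between $\chi(u-\delta)$ and $\chi(u+\delta)$. Since $\delta$ is arbitrary,

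$$\Phi_\ell(\ell u)/\ell\to u+\chi(u). \qquad (25)$$

The functions are monotone and the limit is continuous, so the convergence is uniform on compact subsets of $u\le2e^K$.

Take $\omega(\xi)=\exp\Phi_\ell(\ln\xi)$ and $t=e^{\ell\tau}$. In the variable $u=\ell^{-1}\ln\xi$, the map (17) becomes

$$u\mapsto\tau-|\Phi_\ell(\ell u)|/\ell+O(1/\ell).$$

By (25) this converges to (23), uniformly in $s$. Fix $\ell$ so that the rescaled error on $I$ is below $\delta_0/3$.

*Third approximation.* The relevant values of $t$ and $\xi$ now lie in a compact subset of $(0,\infty)$. By (18), a repeated deformation with large $\sigma$ adds an error below $\delta_0/3$, at the parameters $A(s)=\sigma^{-1}\exp(\ell e^{Ks})<1$. The interval corresponding to $I$ is invariant and contains the turning point, so it carries the full entropy of $F$. Thus:

**Result 5.** *For every continuous $H:[0,1]\to[0,\ln2]$ and every $\epsilon>0$, there are a repeated deformation and a continuous, strictly increasing function $A:[0,1]\to(0,1)$ such that, for all $s$, the entropy of (4) at $A(s)$ differs from $H(s)$ by less than $\epsilon$.*

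## VI. SUMMARY

The study of one-cycles and two-cycles begun in [2] has been carried to superstable cycles of every period, for the map (3), in which $q$ does affect the dynamics. Each such cycle occupies a single arc of the $(A,q)$-plane, and all isentropes are connected. This is monotonicity in the two-parameter sense. Whether the entropy of (3) is also monotone in $A$ at every fixed $q$ is not settled here, and Result 3 shows that this stronger property fails for two deformations.

Under repeated deformation, the superstable one-cycle and two-cycle each occur once, and the first period doubling cannot be undone. There is no further restriction on the order of superstable cycles. Chaos can be created and removed any number of times, and the entropy can approximate any continuous profile, up to reparametrization of $A$. All of this takes place for $A<1$, where neither of the two alternated maps is chaotic on its own.

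---

[1] R. Jaganathan and S. Sinha, Phys. Lett. A **338**, 277 (2005).

[2] S. Banerjee and R. Parthasarathy, J. Phys. A **44**, 045104 (2011); arXiv:1003.5994.

[3] D. Gupta and V. V. M. S. Chandramouli, *An improved q-deformed logistic map and its implications*, Pramana **95**, 175 (2021).

[4] J. S. Cánovas, *On q-deformed logistic maps*, Discrete Contin. Dyn. Syst. B **27**, 2833 (2022).

[5] J. S. Cánovas and H. E. Rezgui, *Revisiting the dynamic of q-deformed logistic maps*, Chaos Solitons Fractals **167**, 113040 (2023).

[6] M. A. Pires, E. P. Pinto, J. S. Cánovas and S. M. Duarte Queirós, arXiv:2602.08135.

[7] J. Milnor and W. Thurston, Lecture Notes in Math. **1342**, 465 (1988).

[8] M. Tsujii, Ergodic Theory Dynam. Systems **20**, 925 (2000).

[9] G. Levin, W. Shen and S. van Strien, Nonlinearity **33**, 3970 (2020).

[10] D. Smania, arXiv:2612.28929.

[11] J. Milnor and C. Tresser, Commun. Math. Phys. **209**, 123 (2000).

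[12] H. Bruin and S. van Strien, J. Amer. Math. Soc. **28**, 1 (2015).

[13] K. Filom, arXiv:1901.03458; Y. Gao, arXiv:2009.03797.

[14] A. Zdunik, Fund. Math. **124**, 235 (1984); S. F. Kolyada, Ukrainian Math. J. **41** (1989); H. Bruin, Phys. Lett. A **202**, 359 (1995).

[15] P. Collet and J.-P. Eckmann, *Iterated Maps on the Interval as Dynamical Systems* (Birkhäuser, 1980), Sec. III.1.

[16] M. Misiurewicz, Fund. Math. **132**, 215 (1989).

[17] A. Douady and J. H. Hubbard, Acta Math. **171**, 263 (1993).

[18] A. Epstein, *Infinitesimal Thurston rigidity and the Fatou–Shishikura inequality*, arXiv:math/9902158.

[19] G. Levin, Fund. Math. **171**, 177 (2002).

[20] M. Misiurewicz and W. Szlenk, Studia Math. **67**, 45 (1980).

[21] M. Misiurewicz and E. Visinescu, Ann. Inst. H. Poincaré Probab. Statist. **27**, 125 (1991).
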